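# A short proof of selection consistency in generalized additive coefficient models with high-dimensional covariates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ma, Carroll, Liang and Xu [*Ann. Statist.* **43** (2015) 2102–2131] stated that the adaptive group Lasso identifies the nonzero coefficient functions of a high-dimensional generalized additive coefficient model, and gave its rate of convergence. We give a short, self-contained proof for the same estimator, over the whole stated range of dimensions and tuning parameters. A single Taylor expansion in the maximum norm, combined with Brouwer's theorem, yields the estimator, its rate and its support. The only concentration result needed is the matrix Khintchine inequality. The argument also gives uniqueness and a uniform rate. We take the covariates to be bounded, as genotype codes are, and show by two examples that the published statement is false without some tail condition.

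## 1. Introduction

In a generalized linear model, each predictor in $\mathbf T=(T_1,\dots,T_p)^\top$ acts on a response $Y$ through a constant coefficient. This is too rigid when, for instance, the effect of a genetic marker varies nonlinearly with environmental factors $\mathbf X=(X_1,\dots,X_d)^\top$. The generalized additive coefficient model (GACM) allows such variation by setting $E(Y\mid\mathbf X,\mathbf T)=\mu=g^{-1}(\eta)$, where

$$\eta=\sum_{\ell=1}^p\alpha_\ell(\mathbf X)T_\ell,\qquad \alpha_\ell(\mathbf x)=\alpha_{\ell0}+\sum_{k=1}^d\alpha_{\ell k}(x_k),\qquad E\alpha_{\ell k}(X_k)=0, \tag{1}$$

and $\operatorname{var}(Y\mid\mathbf X,\mathbf T)=V(\mu)$.

For fixed $p$, spline estimation of (1) goes back to Xue and Yang (2006) and Xue and Liang (2010). For large $p$, the adaptive group Lasso was analyzed by Huang, Horowitz and Wei (2010) in additive models, and by Lian (2012) in varying coefficient models with one index variable. Ma, Carroll, Liang and Xu (2015), henceforth MCLX, treated (1) itself. Their Theorem 1, on selection consistency and the rate of convergence, underlies their later inference procedures and is the subject of this paper.

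MCLX deduce the theorem from their Lemma A.1. That lemma gives a Euclidean rate for the estimator restricted to the true variables, and identifies this estimator with the unrestricted one. It is proved in a supplement, which we have not seen and do not use.

An argument in the Euclidean norm must control the curvature of the loss throughout a neighborhood of the truth. For a spline $h$ with $J$ basis functions, the inequality $\sup|h|\le CJ^{1/2}\|h\|$ provides this control only if $J^{1/2}$ times the rate of convergence stays bounded. The theorem makes no such assumption: the penalty bias may vanish arbitrarily slowly, and $J$ may exceed $n^{1/2}$. In related work on generalized additive models, Yang and Maiti (2020) assume restricted eigenvalues and a curvature bounded away from zero.

We work in the maximum norm from the start. In uncentered B-spline coordinates, the stationarity equation for the true variables reads

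$$S+H_nu+R(u)=0,$$

where $S$ is the score and $H_n$ the Hessian at the truth. Each coordinate of $R(u)$ is bounded by the two biases plus a multiple of $\|u\|_\infty^2$. We show that $H_n^{-1}$ is bounded in the maximum norm, so the equation has a solution in a small cube. The $L_2$ rate is then read off the same equation, and the irrelevant variables are excluded by a Lipschitz bound. No preliminary consistency result, restricted eigenvalue condition or empirical process bound over a neighborhood is needed.

The tools have well-known sources.

- Constructing a restricted solution and checking its global optimality is the primal-dual witness method of Wainwright (2009).
- Solving the stationarity equation in a cube follows Ravikumar, Wainwright, Raskutti and Yu (2011) and Fan and Lv (2011). These are the closest antecedents of our argument. In both, the maximum norm of the inverse Hessian enters through the hypotheses, whereas we derive a bound for it.
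- For one index variable, such bounds rest on band matrices; see Demko (1977), Demko, Moss and Smith (1984) and Huang (2003). Cattaneo, Feng and Shigida (2024) give a uniform theory for M-estimators with local bases.
- An additive basis is not local. We separate its within-component and between-component parts, as is done in smooth backfitting [Mammen, Linton and Nielsen (1999)].

Section 2 defines the estimator and states the theorem. Section 3 shows that a tail condition on $\mathbf T$ is needed, and Section 4 comments on the scope of the result. The regularity conditions and the complete proof are in the Appendix.

## 2. Penalization based variable selection

The data $(Y_i,\mathbf X_i,\mathbf T_i)$, $1\le i\le n$, are independent copies of $(Y,\mathbf X,\mathbf T)$, with $\mathbf X\in[0,1]^d$. The loss is the negative quasi-likelihood $Q(\mu,y)=\int_\mu^y(y-\zeta)/V(\zeta)\,d\zeta$.

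### 2.1. Spline approximation

Take $N=N_n\to\infty$ interior knots in $[0,1]$, with a bounded ratio of largest to smallest spacing. Fix an order $q\ge2$ and put $J=N+q$. Let $b_{1k},\dots,b_{Jk}$ be the B-splines in the variable $x_k$, and let $m_{jk}=Eb_{jk}(X_k)$. MCLX use the centered functions

$$B_{jk}=N^{1/2}\{b_{jk}-(m_{jk}/m_{1k})\,b_{1k}\}.$$

Since $B_{1k}\equiv0$, we omit it; this does not affect the fitted functions. Write

$$B(\mathbf x)=\{1,\ B_{jk}(x_k):2\le j\le J,\ 1\le k\le d\}^\top,\qquad b(\mathbf x)=\{b_{jk}(x_k):1\le j\le J,\ 1\le k\le d\}^\top .$$

### 2.2. Adaptive group Lasso estimator

Given $\lambda_n>0$ and weights $w_{n\ell}\in[0,\infty]$, with $0\cdot\infty=0$, let $\widehat\gamma=(\widehat\gamma_1,\dots,\widehat\gamma_p)$ minimize

$$L_n(\gamma)=\sum_{i=1}^nQ\Big[g^{-1}\Big\{\sum_{\ell=1}^pB(\mathbf X_i)^\top\gamma_\ell\,T_{i\ell}\Big\},Y_i\Big]+n\lambda_n\sum_{\ell=1}^pw_{n\ell}\|\gamma_\ell\|_2 . \tag{2}$$

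Set $\widehat\alpha_\ell=B^\top\widehat\gamma_\ell$ and $\|\phi\|^2=E\phi^2(\mathbf X)$. Let $I_1=\{\ell:\|\alpha_\ell\|\ne0\}$, let $I_2$ be its complement, and let $s=|I_1|$. The numbers $d$ and $s$ and the nonzero functions $\alpha_\ell$ are fixed, while $p$ may grow with $n$. Put $\kappa_n=\lambda_n(\sum_{\ell\in I_1}w_{n\ell}^2)^{1/2}$, and let $r$ be the smoothness index in condition (C3). The two assumptions of MCLX are as follows.

**Assumption 1.** $J^2/(n\log n)\to0$ and $\kappa_n\to0$.

**Assumption 2.** $\kappa_n+\{J\log(pJ)/n\}^{1/2}+J^{-r}=o(\lambda_n\min_{\ell\in I_2}w_{n\ell})$.

**Theorem 1.** *Suppose that conditions (C1)–(C6) in the Appendix and Assumptions 1 and 2 hold. Then $L_n$ has a unique minimizer with probability tending to one, and*

(i) $P(\|\widehat\alpha_\ell\|>0\text{ for all }\ell\in I_1,\text{ and }\|\widehat\alpha_\ell\|=0\text{ for all }\ell\in I_2)\to1$;

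(ii) $\|\widehat\alpha_\ell-\alpha_\ell\|=O_p\{\kappa_n+(J/n)^{1/2}+J^{-r}\}$ *for* $\ell\in I_1$;

(iii) $\sup_{\mathbf x}|\widehat\alpha_\ell(\mathbf x)-\alpha_\ell(\mathbf x)|=O_p\{\kappa_n+(J\log J/n)^{1/2}+J^{-r}\}$ *for* $\ell\in I_1$.

Parts (i) and (ii) are the conclusions of Theorem 1 of MCLX. Uniqueness and part (iii) are by-products of the proof.

### 2.3. Choice of the weights

In practice the weights come from an initial fit to the same data. The random quantities bounded in our lemmas involve neither $\lambda_n$ nor the weights, and the rest of the proof is deterministic. Theorem 1 therefore holds for data-dependent $\lambda_n$ and $w_{n\ell}$ whenever the limits in Assumptions 1 and 2 hold in probability.

**Remark 1.** The proof uses the first part of Assumption 1 only through its consequence $J^{3/2}\log J=O(n)$. The theorem remains true under this weaker requirement.

## 3. Two examples with heavy-tailed covariates

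Conditions (C1)–(C5) of MCLX restrict only the second moments of $\mathbf T$. We show that this is not enough, for either the relevant or the irrelevant covariates.

In both examples $d=1$, $X$ is uniform on $[0,1]$, and $Y=XT_1+\varepsilon$ with $\varepsilon\sim N(0,1)$ independent of $(X,\mathbf T)$. Thus $g$ is the identity, $V\equiv1$ and $\alpha_1(x)=x$. We take $r=1$, $q=2$, $N=\lfloor n^{1/3}\rfloor$ equally spaced knots, $\lambda_n=1/n$ and $w_{n1}=1$. Conditions (C1)–(C5) and Assumptions 1 and 2 hold in each case.

**Example 1 (failure of (ii)).** Let $p=1$. Given $X=x$, let $T_1=e^{1/x}$ with probability $e^{-2/x}$, and $T_1=0$ otherwise. Then $E(T_1^2\mid X)=1$.

Put $h=1/\log n$. With probability at least $1-ne^{-2/h}=1-1/n$, every observation with $X_i\le h$ has $T_{i1}=0$. On this event, the coefficient of any $B_{j1}$ supported in $[0,h]$ enters (2) only through the penalty, so it is estimated by zero. For large $n$, all the other $B_{j1}$ vanish on $[h/3,2h/3]$. Hence $\widehat\alpha_1$ is constant on that interval, and

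$$\|\widehat\alpha_1-\alpha_1\|^2\ge(h/3)^3/12 .$$

This contradicts the rate $n^{-1/3}$ in (ii).

**Example 2 (failure of (i)).** Let $T_1=1$ and $p=n^4$. Let $T_2,\dots,T_p$ be i.i.d., symmetric and independent of $X$, with $P(|T_\ell|>t)=t^{-3}$ for $t\ge1$. Take $w_{n\ell}=n$ for $\ell\ge2$.

Let $e=(e_1,\dots,e_n)$ be the residual vector of the penalized fit that uses $T_1$ alone. It is independent of the other covariates. If (2) selects no $\ell\ge2$, optimality in the coordinates $\gamma_{\ell0}$ requires

$$\Big|\sum_ie_iT_{i\ell}\Big|\le n\qquad\text{for all }\ell\ge2. \tag{3}$$

Given the $X_i$, $\|e\|_2^2$ is at least a noncentral $\chi^2$ variable with $n-J$ or more degrees of freedom. Hence $\max_i|e_i|\ge1/2$ with probability tending to one. Given such an $e$, the inequalities in (3) are independent. By symmetry, each fails with probability at least $\frac12P(|T_\ell|>2n)=1/(16n^3)$. The conditional probability of (3) is thus at most $\{1-1/(16n^3)\}^{n^4-1}$, which tends to zero.

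## 4. Discussions

The proof rests on two features of B-splines. Their nonnegativity and local support make every coordinate of the Taylor remainder a local average, so no power of $J$ is lost. They also make the expected Hessian a band matrix plus a matrix with entries of order $1/J$.

Our one added hypothesis is the bound (C6) on the covariates. It holds in the genetic application of MCLX, where $|T_\ell|\le1$. Section 3 shows that it cannot simply be deleted, and Remark A.1 gives a substitute for unbounded covariates. We have not addressed Theorems 2–4 of MCLX, which concern a different, two-step estimator.

## Appendix

The constants $0<c,C<\infty$ may change from line to line and do not depend on $n$, $p$, $\lambda_n$ or the weights. We write $a\asymp a'$ for $ca'\le a\le Ca'$. For matrices, $\|\cdot\|_2$ and $\|\cdot\|_\infty$ are the induced operator norms. The sample average is denoted by $P_n$.

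Let $q_a(t,y)=\partial^aQ\{g^{-1}(t),y\}/\partial t^a$ and $\rho_a(t)=\{(g^{-1})'(t)\}^a/V\{g^{-1}(t)\}$. Then

$$q_1(t,y)=-\{y-g^{-1}(t)\}\rho_1(t),\qquad q_2(t,y)=\rho_2(t)-\{y-g^{-1}(t)\}\rho_1'(t).$$

### A.1. Assumptions

- **(C1)** $\mathbf X$ has a density on $[0,1]^d$ with values in $[c,C]$.
- **(C2)** $V>0$ is of class $C^2$, and $g$ is of class $C^3$ with $g'\ne0$. Moreover, $q_2(t,y)>0$ for all real $t$ and all $y$ in the range of $Y$.
- **(C3)** For an integer $1\le r\le q$, each $\alpha_{\ell k}^{(r-1)}$ is Lipschitz.
- **(C4)** The error $\varepsilon=Y-\mu$ satisfies $P(|\varepsilon|>x)\le Ce^{-cx^2}$ for $x\ge0$.
- **(C5)** With $\mathbf T_{I_1}=(T_\ell:\ell\in I_1)^\top$, the eigenvalues of $E(\mathbf T_{I_1}\mathbf T_{I_1}^\top\mid\mathbf X)$ lie in $[c,C]$. So does $E(T_\ell^2\mid\mathbf X)$ for $\ell\in I_2$.
- **(C6)** $\max_\ell|T_\ell|\le C$ almost surely.

Conditions (C1)–(C5) are those of MCLX. In (C2), the requirements $V>0$ and $g'\neq0$ are implicit in their definition of $\rho_a$. They print $q_2<0$, but describe the condition as convexity. The sign must be positive, because $E\{q_2(\eta,Y)\mid\mathbf X,\mathbf T\}=\rho_2(\eta)>0$.

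Put $\xi=1+|\varepsilon|$. By (C3) and (C6), $\eta$ is bounded. Hence (C2), (C4) and $\operatorname{var}(Y\mid\mathbf X,\mathbf T)=V(\mu)$ give

$$\max_{a\le3}\sup_{|t-\eta|\le1}|q_a(t,Y)|\le C\xi,\qquad E(\xi^2\mid\mathbf X,\mathbf T)\le C,\qquad E\max_{i\le n}\xi_i^2\le C\log n. \tag{A.1}$$

Also $E\{q_1(\eta,Y)\mid\mathbf X,\mathbf T\}=0$ and $\rho_2(\eta)\asymp1$.

### A.2. Preliminary lemmas

Apart from Brouwer's theorem, we quote only the following standard facts.

*B-splines.* We have $b_{jk}\ge0$, $\sum_jb_{jk}=1$ and $m_{jk}\asymp\int b_{jk}\asymp J^{-1}$. Also $b_{jk}b_{j'k}=0$ when $|j-j'|\ge q$. For $h=\sum_jv_jb_{jk}$,

$$J\int_0^1h^2\asymp\|v\|_2^2,\qquad\sup|h|\asymp\|v\|_\infty \tag{A.2}$$

[DeVore and Lorentz (1993), Theorem 5.4.2]. A function as in (C3) is uniformly within $CJ^{-r}$ of a spline [de Boor (2001), page 149]. So for $\ell\in I_1$ there is $\theta^0_\ell\in\mathbb R^{dJ}$ with

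$$\sup|b^\top\theta^0_\ell-\alpha_\ell|\le CJ^{-r},\qquad\|\theta_\ell^0\|_\infty\le C. \tag{A.3}$$

*Matrix Khintchine inequality.* For fixed symmetric $m\times m$ matrices $W_i$ and independent random signs $\sigma_i$,
$$E\Big\|\sum_i\sigma_iW_i\Big\|_2\le\Big\{2\log(2m)\Big\|\sum_iW_i^2\Big\|_2\Big\}^{1/2}$$
[Tropp (2015), Theorem 4.1.1]. By symmetrization, i.i.d. copies of an integrable random symmetric $m\times m$ matrix $W$ satisfy

$$E\|P_nW-EW\|_2\le\{8\log(2m)/n\}^{1/2}\,E\|P_nW^2\|_2^{1/2}. \tag{A.4}$$

The first lemma passes from the centered functions $B$, which define the penalty, to the nonnegative functions $b$. For $\theta\in\mathbb R^{dJ}$ put $\bar\theta_k=\sum_jm_{jk}\theta_{jk}$, and define a matrix $A$ by

$$(A\theta)_0=\sum_k\bar\theta_k,\qquad(A\theta)_{jk}=N^{-1/2}(\theta_{jk}-\bar\theta_k),\quad j\ge2 .$$

Its kernel consists of the vectors $\theta_{jk}=c_k$ with $\sum_kc_k=0$. Counting dimensions shows that $A$ is onto. The orthogonal projection $\Pi_0$ onto the kernel has entries $(1_{\{k=k'\}}-1/d)/J$.

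**Lemma A.1.** *We have $b=A^\top B$. For every $\theta\in\mathbb R^{dJ}$ and every finite signed measure $\nu$ on $[0,1]^d$,*

$$J\|A^\top A\theta\|_\infty\le C\|\theta\|_\infty,\qquad\Big\|\int B\,d\nu\Big\|_2\le CJ\Big\|\int b\,d\nu\Big\|_\infty,\qquad E|b(\mathbf X)^\top\theta|\le C\|A\theta\|_2. \tag{A.5}$$

*Proof.* Since $\sum_jm_{jk}(\theta_{jk}-\bar\theta_k)=0$, we have $\sum_{j\ge2}(A\theta)_{jk}B_{jk}=\sum_j\theta_{jk}b_{jk}-\bar\theta_k$. Summing over $k$ gives $B^\top A\theta=b^\top\theta$.

For $\gamma=A\theta$, we have $|\gamma_0|\le d\|\theta\|_\infty$ and $|\gamma_{jk}|\le2N^{-1/2}\|\theta\|_\infty$. With $\gamma_{1k}=0$,
$$(A^\top\gamma)_{jk}=m_{jk}\gamma_0+N^{-1/2}\Big(\gamma_{jk}-m_{jk}\sum_{j'}\gamma_{j'k}\Big),$$
which gives the first bound.

The second follows from $|\int B_{jk}\,d\nu|\le CJ^{1/2}\|\int b\,d\nu\|_\infty$ and $1=\sum_jb_{j1}$. For the third, apply the second to $d\nu=\operatorname{sign}(b^\top\theta)\,dP_{\mathbf X}$, for which $E|b^\top\theta|=(A\theta)^\top\int B\,d\nu$ and $\|\int b\,d\nu\|_\infty\le C/J$. ∎

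From now on $b=b(\mathbf X)$. Let $Z=(T_\ell b:\ell\in I_1)\in\mathbb R^{sdJ}$, so that $\|Z\|_1\le C$. Let $\Pi$ be block diagonal with $s$ blocks $\Pi_0$. Define

$$S_\ell=JP_n\,q_1(\eta,Y)T_\ell b,\qquad S=(S_\ell:\ell\in I_1),\qquad H_n=JP_n\,q_2(\eta,Y)ZZ^\top+\Pi,\qquad H=EH_n,$$

$$\Lambda=J\|P_n\xi^2b\|_\infty,\qquad a_n=(J\log J/n)^{1/2}.$$

The term $\Pi$ compensates for the redundancy among the functions $b_{jk}$. Assumption 1 implies

$$J^{1/2}a_n^2=O(1),\qquad a_n^2\log n=O(1),\qquad a_n^2=O\{(J/n)^{1/2}\}. \tag{A.6}$$

**Lemma A.2.** *We have $E\Lambda\le C$, $\|S\|_2=O_p(Jn^{-1/2})$ and*

$$\|S\|_\infty+\|H_n-H\|_2=O_p(a_n),\qquad\max_{\ell\le p}\|S_\ell\|_\infty=O_p[\{J\log(pJ)/n\}^{1/2}].$$

*Proof.* We first use the self-bounding device of Rudelson (1999). For $W=J\xi^2\operatorname{diag}(b)$, we have $\|P_nW\|_2=\Lambda$, $\|EW\|_2\le C$ and $\|P_nW^2\|_2\le J\Lambda\max_i\xi_i^2$. By (A.4), (A.1) and the Cauchy–Schwarz inequality,

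$$E\Lambda\le C+C(a_n^2\log n)^{1/2}(E\Lambda)^{1/2}.$$

Since $E\Lambda$ is finite, (A.6) gives $E\Lambda\le C$.

Now let $W$ be any of

$$Jq_1(\eta,Y)\operatorname{diag}(Z),\qquad Jq_2(\eta,Y)ZZ^\top,\qquad Jq_1(\eta,Y)\operatorname{diag}(T_1b,\dots,T_pb).$$

In each case $W^2\preceq CJ^2\xi^2\operatorname{diag}(b,\dots,b)$. For the second matrix, this follows from $(ZZ^\top)^2=\|Z\|_2^2ZZ^\top$ and $ZZ^\top\preceq\|Z\|_1\operatorname{diag}(|Z|)$. Hence $\|P_nW^2\|_2\le CJ\Lambda$. The first and third matrices have mean zero, so (A.4) gives the three displayed rates. Finally, $E\|S\|_2^2=J^2n^{-1}E\{q_1(\eta,Y)^2\|Z\|_2^2\}\le CJ^2/n$. ∎

**Lemma A.3.** *With probability tending to one $H_n$ is invertible, and $\|H_n^{-1}\|_2+\|H_n^{-1}\|_\infty=O_p(1)$.*

*Proof. Euclidean norm.* We argue as in Stone (1985). Given $\theta\in\mathbb R^{dJ}$, choose $v\in\ker A$ so that the $d$ functions $h_k=\sum_j(\theta-v)_{jk}b_{jk}$ have equal Lebesgue integrals. The cross terms in $\int(\sum_kh_k)^2d\mathbf x$ are then nonnegative, so (A.2) gives

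$$J\int(b^\top\theta)^2d\mathbf x\ge J\sum_k\int h_k^2\ge c\|\theta-v\|_2^2\ge c\|\theta-\Pi_0\theta\|_2^2 .$$

By (C1) and (C5), $u^\top Hu\ge c\|u-\Pi u\|_2^2+\|\Pi u\|_2^2$. Thus $\|H^{-1}\|_2\le C$. By Lemma A.2, $\|H_n^{-1}\|_2\le C$ with probability tending to one.

*Maximum norm of $H^{-1}$.* Write $H=D+K$, where $D$ retains the entries of $JE\{\rho_2(\eta)ZZ^\top\}$ with $k=k'$. By (C1), $Eb_{jk}(X_k)b_{j'k'}(X_{k'})\le CJ^{-2}$ for $k\ne k'$. So every entry of $K$ is $O(1/J)$.

By (C1), (C5) and (A.2), the eigenvalues of $D$ lie in $[c,C]$. Hence $\|I-\tau D\|_2\le\varrho<1$ for constants $\tau$ and $\varrho$. Entries of $D$ vanish unless $k=k'$ and $|j-j'|<q$. A row of $(I-\tau D)^t$ therefore has at most $s(2qt+1)$ nonzero entries, and its Euclidean length is at most $\varrho^t$. Summing the Neumann series,

$$\|D^{-1}\|_\infty\le\tau\sum_{t\ge0}\{s(2qt+1)\}^{1/2}\varrho^t\le C .$$

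Moreover, $\|KH^{-1}v\|_\infty\le CJ^{-1/2}\|H^{-1}v\|_2\le C\|v\|_\infty$. The identity $H^{-1}=D^{-1}-D^{-1}KH^{-1}$ now gives $\|H^{-1}\|_\infty\le C$.

*Maximum norm of $H_n^{-1}$.* With $\Delta=H_n-H$,

$$H_n^{-1}=H^{-1}-H^{-1}\Delta H^{-1}+H^{-1}(\Delta H_n^{-1}\Delta)H^{-1}.$$

Row sums give $\|H_n\|_\infty\le C\Lambda+2$. Hence $\|H\|_\infty\le C$ and $\|\Delta\|_\infty=O_p(1)$. Also

$$\|\Delta H_n^{-1}\Delta\|_\infty\le(sdJ)^{1/2}\|\Delta\|_2^2\|H_n^{-1}\|_2=O_p(J^{1/2}a_n^2)=O_p(1).$$

All three terms are therefore $O_p(1)$ in the maximum norm. ∎

### A.3. Proof of Theorem 1

*Step 1: the expansion.* For $u=(u_\ell:\ell\in I_1)\in\mathbb R^{sdJ}$, let $\gamma_\ell(u)=A(\theta^0_\ell+u_\ell)$ for $\ell\in I_1$, and $\gamma_\ell(u)=0$ for $\ell\in I_2$. The corresponding linear predictor is

$$\eta_u=Z^\top(\theta^0+u)=\eta+Z^\top u+O(J^{-r}).$$

At $\gamma(u)$, the gradient in $\gamma_\ell$ of the loss part of $L_n/n$ is $G_\ell(u)=P_n\,q_1(\eta_u,Y)T_\ell B(\mathbf X)$.

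Since $E|\alpha_\ell(\mathbf X)|\ge c$ for $\ell\in I_1$, (A.3) and the last bound in (A.5) provide a constant $u_0>0$ with the following property. For large $n$ and $\|u\|_\infty\le u_0$, we have $|\eta_u-\eta|\le1$ and $\|\gamma_\ell(u)\|_2\ge c$ for $\ell\in I_1$. On this cube, define a continuous map $\Psi$ by

$$\Psi_\ell(u)=JA^\top\Big\{G_\ell(u)+\lambda_nw_{n\ell}\frac{\gamma_\ell(u)}{\|\gamma_\ell(u)\|_2}\Big\}+\Pi_0u_\ell,\qquad\ell\in I_1 .$$

By Taylor's theorem and (A.1),

$$\big|q_1(\eta_u,Y)-q_1(\eta,Y)-q_2(\eta,Y)Z^\top u\big|\le C\xi\,(J^{-r}+\|u\|_\infty^2).$$

By the first bound in (A.5), the penalty contributes at most $C\kappa_n$ to each coordinate of $\Psi$. Since $A^\top B=b$, we obtain

$$\Psi(u)=S+H_nu+R(u),\qquad\|R(u)\|_\infty\le C(1+\Lambda)(\kappa_n+J^{-r}+\|u\|_\infty^2). \tag{A.7}$$

*Step 2: a root and its rates.* Put $\delta_n=\kappa_n+a_n+J^{-r}$, which tends to zero, and let $\Phi(u)=-H_n^{-1}\{S+R(u)\}$. By Lemmas A.2 and A.3 there is $M=O_p(1)$, not depending on $u$, such that

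$$\|\Phi(u)\|_\infty\le M(\delta_n+\|u\|_\infty^2).$$

With probability tending to one, $2M\delta_n\le u_0$ and $4M^2\delta_n\le1$. Then $\Phi$ maps the cube $\|u\|_\infty\le2M\delta_n$ continuously into itself. By Brouwer's theorem it has a fixed point $\widehat u$. Thus $\Psi(\widehat u)=0$ and $\|\widehat u\|_\infty=O_p(\delta_n)$.

Taking Euclidean norms in $\widehat u=\Phi(\widehat u)$,

$$J^{-1/2}\|\widehat u\|_2\le\|H_n^{-1}\|_2\big\{J^{-1/2}\|S\|_2+C\|R(\widehat u)\|_\infty\big\}=O_p\{(J/n)^{1/2}+\kappa_n+J^{-r}+\delta_n^2\}.$$

By (A.6), the term $\delta_n^2$ is absorbed by the other three. In view of (C1), (A.2) and (A.3), the functions $B^\top\gamma_\ell(\widehat u)=b^\top(\theta^0_\ell+\widehat u_\ell)$ satisfy (ii) and (iii). In particular, they are nonzero with probability tending to one. It remains to show that $\gamma^*=\gamma(\widehat u)$ is the unique minimizer of $L_n$; this also gives (i).

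*Step 3: optimality.* The two terms of $\Psi_\ell$ lie in the orthogonal spaces $(\ker A)^\perp$ and $\ker A$, and $A^\top$ is injective. Therefore

$$G_\ell(\widehat u)=-\lambda_nw_{n\ell}\,\gamma_\ell^*/\|\gamma^*_\ell\|_2,\qquad\ell\in I_1. \tag{A.8}$$

For $\ell\in I_2$, use the second bound in (A.5), together with $|q_1(\eta_{\widehat u},Y)-q_1(\eta,Y)|\le C\xi(J^{-r}+\|\widehat u\|_\infty)$. This gives

$$\max_{\ell\in I_2}\|G_\ell(\widehat u)\|_2\le C\max_{\ell\le p}\|S_\ell\|_\infty+C\Lambda(J^{-r}+\|\widehat u\|_\infty)=O_p\big[\{J\log(pJ)/n\}^{1/2}+\delta_n\big].$$

By Assumption 2, with probability tending to one, $\|G_\ell(\widehat u)\|_2<\lambda_nw_{n\ell}$ for all $\ell\in I_2$. On this event, convexity of the loss and (A.8) give, for every $\gamma$,

$$n^{-1}\{L_n(\gamma)-L_n(\gamma^*)\}\ge\sum_{\ell\in I_2}\{\lambda_nw_{n\ell}-\|G_\ell(\widehat u)\|_2\}\|\gamma_\ell\|_2\ge0 .$$

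So $\gamma^*$ is a minimizer, and every minimizer $\gamma$ vanishes on $I_2$. Since $q_2>0$, the first inequality is strict unless $\gamma$ and $\gamma^*$ have the same linear predictor at every observation. For a minimizer $\gamma$, write $\gamma_\ell-\gamma^*_\ell=Av_\ell$ with $\Pi_0v_\ell=0$ for $\ell\in I_1$. Then $Z_i^\top v=0$ for all $i$. Hence $H_nv=0$, and so $v=0$. ∎

**Remark A.1.** Condition (C6) serves only to dominate products of covariates and derivatives of the loss, and to bound $\rho_2(\eta)$ from below. For unbounded covariates, put $\omega=1+\|\mathbf T_{I_1}\|_1$ and

$$\xi_\ell=\omega^3(1+|T_\ell|)\Big\{1+\max_{a\le3}\sup_{|t-\eta|\le\omega}|q_a(t,Y)|\Big\}.$$

One may replace (C6) by

$$\max_\ell E(\xi_\ell^2\mid\mathbf X)\le C,\qquad J\log(pJ)\,E\max_{i,\ell}\xi_{i\ell}^2=O(n),\qquad E\{\rho_2(\eta)\mathbf T_{I_1}\mathbf T_{I_1}^\top\mid\mathbf X\}\succeq cI .$$

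The proof needs three substitutions. Take $\Lambda=\max_\ell J\|P_n\xi_\ell^2b\|_\infty$. Make the first application of (A.4) to $J\operatorname{diag}(\xi_1^2b,\dots,\xi_p^2b)$. In Step 1, use $|\eta_u-\eta|\le C\omega(J^{-r}+\|u\|_\infty)\le\omega$.
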